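# Exact minimax rates for linear functionals in deconvolution, and the true exponent in the sparse Gaussian model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky bounded the minimax risk of a linear functional of a deconvolution density over Sobolev balls. Her bounds leave logarithmic gaps in five of seven regimes. We determine the risk up to constants in all seven. Three regimes need a mild extra condition on the noise, and we show that some such condition is unavoidable. In the sparse model with Gaussian noise, the known bounds differ by a power of $n$. We determine the exponent, which is the value of an obstacle problem in a strip. It is strictly larger than the exponent predicted by the "effective sample size" $k^2/n$.

## 1. Setting and previous results

Write $\hat f(\omega)=\int e^{i\omega x}f(x)\,dx$, $\langle\omega\rangle=(1+\omega^2)^{1/2}$ and $T=\log n$. All bounds are for sufficiently large $n$, with constants independent of $n$. Fix $s\ge0$ and $B>0$. Let $\mathcal F$ be the set of probability densities with
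$$\|f\|_{H^s}^2:=\int|\hat f(\omega)|^2\langle\omega\rangle^{2s}d\omega\le B^2 .$$
We observe i.i.d. $Y_1,\dots,Y_n$ with density $g*f$, where $g$ is a known bounded density. The target and its minimax risk are
$$\Phi(f)=\int\varphi f=\frac1{2\pi}\int\hat f\,\overline{\hat\varphi},\qquad R_n=\inf_{\tilde\Phi}\sup_{f\in\mathcal F}\mathbb E(\tilde\Phi-\Phi(f))^2,$$
where $\hat\varphi(-\omega)=\overline{\hat\varphi(\omega)}$. We use two assumptions.

**(A)** For nonnegative parameters,
$$|\hat g|\asymp G:=\langle\omega\rangle^{-\alpha}e^{-\gamma|\omega|^\beta},\qquad |\hat\varphi|\asymp P:=\langle\omega\rangle^{-a}e^{-d|\omega|^b}.$$
Here $\beta=0$ if and only if $\gamma=0$, and then $\alpha>0$. Also $b=0$ if and only if $d=0$, and then $s+a>1/2$, so that $\Phi$ is defined on $\mathcal F$.

**(B)** On some half-line $[\omega_0,\infty)$ with $\omega_0\ge1$, we have $\hat\varphi=|\hat\varphi|e^{i\vartheta}$ with $\vartheta$ Lipschitz, and $|(\hat g/G)'(\omega)|\lesssim\omega^\sigma$ for some $\sigma\ge0$. If $\gamma=0$, then $\sigma=0$.

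Assumption (A) is that of Pensky [P]. Under (A), the hypotheses of her main lower bound [P, Theorem 3] imply (B). Gaussian, symmetric stable, Laplace and gamma noise all have $\sigma=0$.

In the **sparse model** the observations have density
$$(1-\mu)g+\mu\,g*f,\qquad \mu=n^{\nu-1},\quad \tfrac12<\nu<1,$$
with $\mu$ known and $f\in\mathcal F$. Let $R_{n,\nu}$ be the minimax risk for $\Phi(f)$. Put
$$k=n\mu=n^\nu,\qquad N=k^2/n=n^{2\nu-1}.$$

### What was known

*Non-sparse model.* Butucea and Comte [BC] proved general upper bounds, and Pensky [P] proved general lower bounds. These match only in rows 1 and 3 of the table below, and in row 7 when $b=0$. In rows 2, 4 and 5 the lower bound was $1/n$. In row 6, and in row 7 with $b>0$, the gap was a power of $\log n$.

*Sparse model.* Pensky showed that the non-sparse upper bounds hold with $n$ replaced by $N$ [P, Theorem 6]. She matched them up to logarithms for noise with polynomial tails, and in the logarithmic regime [P, Theorems 8 and 9]. She left the general case open. For standard Gaussian noise and $P=\langle\omega\rangle^{-a}e^{-\rho\omega^2/2}$ with $0<\rho<1$, her bounds are
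$$n^{-(2\nu-1)}\lesssim R_{n,\nu}\le n^{-(2\nu-1)\rho+o(1)}.\tag{1}$$

*Related work.* Donoho and Liu [DL] and Polyanskiy and Wu [PW] characterize minimax risks of linear functionals by moduli of continuity. The modulus must still be evaluated in each problem. Optimality results for supersmooth latent densities appear in [BT], [BC, Theorem 4.1] and [S]. They concern other parameter classes and do not involve sparsity.

## 2. New results

Put
$$s_*=\max\Big\{s,\frac{b-1}2\Big\},\qquad \tau=\max\{\sigma,\beta-1\}.$$
When $\gamma>0$, also put $W=(T/2\gamma)^{1/\beta}$ and $\rho=d/\gamma$.

| Row | Regime | $r_n$ |
|---|---|---|
| 1 | $b>\beta$; or $b=\beta,\ d>\gamma$; or $b=\beta,\ d=\gamma,\ a>\alpha+\frac12$ | $n^{-1}$ |
| 2 | $b=\beta=0,\ a=\alpha+\frac12$ | $n^{-1}\log n$ |
| 3 | $b=\beta=0,\ a<\alpha+\frac12$ | $n^{-(2s+2a-1)/(2s+2\alpha)}$ |
| 4 | $b=\beta>0,\ d=\gamma,\ a=\alpha+\frac12$ | $n^{-1}\log\log n$ |
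| 5 | $b=\beta>0,\ d=\gamma,\ a<\alpha+\frac12$ | $n^{-1}W^{2\alpha-2a+1}$ |
| 6 | $b=\beta>0,\ d<\gamma$ | $n^{-\rho}\,W^{1-\beta-2a-2s_*+\rho(2\alpha+2s_*-(\beta-1)_+)}$ |
| 7 | $b<\beta$ | $W^{1-b-2a-2s_*}e^{-2dW^b}$ |

**Theorem 1.** Assume (A) and (B). Then $R_n\lesssim r_n$ in every row, and
$$R_n\gtrsim\begin{cases}r_n&\text{in rows 1, 2, 3, 7},\\ \max\{n^{-1},W^{-\sigma}r_n\}&\text{in rows 4, 5},\\ W^{-\rho(\tau-(\beta-1)_+)}\,r_n&\text{in row 6}.\end{cases}$$
In particular, **if $\sigma=0$, then $R_n\asymp r_n$ in every row.** In row 6 it suffices that $\sigma\le(\beta-1)_+$.

The matching lower bounds are new in rows 2, 4, 5 and 6, and in row 7 with $b>0$. So is the elbow at $s=(b-1)/2$, below which the previously stated upper rates are not optimal. The factor $W^{-\sigma}$ cannot be removed in general (Section 3.3).

For example, let $g$ and $\varphi$ be the $N(0,1)$ and $N(0,\rho)$ densities, with $0<\rho<1$. This is pointwise density estimation with Gaussian classical and Berkson errors. Theorem 1 gives
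$$R_n\asymp n^{-\rho}(\log n)^{-1-(1-\rho)(s-1/2)_+}.$$
At $s=0$ the exponent of $\log n$ is $-1$. The earlier rates placed it between $-15/2+6\rho$ and $-(1+\rho)/2$.

For the sparse model, let
$$S=\{\zeta\in\mathbb C:0<\operatorname{Re}\zeta<1\},\qquad \mathbb D_+=\{\zeta\in S:|\zeta|<1\}.$$
Call a subharmonic function $K$ on $S$ *admissible* if
$$K(\zeta)\le\nu\operatorname{Re}\zeta\ \text{ on }S,\qquad K\le2\nu-1\ \text{ on }\mathbb D_+ .$$
Define $\kappa_\nu(\zeta)=\sup\{K(\zeta):K\text{ admissible}\}$.

**Theorem 2.** Let $g$ be the standard Gaussian density. Let $\varphi$ satisfy (A) and (B) with $P=\langle\omega\rangle^{-a}e^{-\rho\omega^2/2}$, where $0<\rho<1$. For all $s\ge0$, $B>0$ and $1/2<\nu<1$,
$$R_{n,\nu}=n^{-\kappa_\nu(\rho)+o(1)}.$$
An estimator that does not depend on $s$ or $B$ has risk at most $n^{-\kappa_\nu(\rho)}(\log n)^C$. Moreover,
$$(2\nu-1)\rho+\min\Big\{1-\nu,\frac{2\nu-1}5\Big\}\Big(\rho-\tan\frac{\pi\rho}4\Big)\le\kappa_\nu(\rho)\le\min\Big\{\nu\rho,\ (2\nu-1)\frac4\pi\arctan\rho\Big\},\tag{2}$$
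and
$$\lim_{\nu\downarrow1/2}\frac{\kappa_\nu(\rho)}{2\nu-1}=\frac4\pi\arctan\rho.\tag{3}$$

Since $\tan(\pi\rho/4)<\rho$, (2) gives $(2\nu-1)\rho<\kappa_\nu(\rho)<2\nu-1$. Both sides of (1) are therefore improved by a power of $n$. In particular, replacing $n$ by $k^2/n$ gives the wrong rate for Gaussian noise. We do not determine the subpolynomial factor in Theorem 2.

We use Le Cam's two-point bound in the following form [T, Theorem 2.2]. If two parameters $f_\pm$ give one-observation laws with $\chi^2$-divergence at most $1/n$, then the minimax risk is $\gtrsim(\Phi(f_+)-\Phi(f_-))^2$.

Throughout, $h_L(x)=L/\{\pi(L^2+x^2)\}$ is the Cauchy density, so $\hat h_L=e^{-L|\omega|}$. Fix $L_0\ge1$ such that $\|h_L\|_{H^s}\le B/2$ for all $L\ge L_0$.

## 3. Proof of Theorem 1

### 3.1 Upper bounds

We use the cut-off estimator of [BC], namely $n^{-1}\sum_i\psi(Y_i)$ with
$$\psi(x)=\frac1{2\pi}\int_{|\omega|\le U}e^{i\omega x}\,\frac{\overline{\hat\varphi(\omega)}}{\hat g(\omega)}\,d\omega .$$
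Since $\mathbb E\psi(Y)^2\le\min\{\|g\|_\infty\|\psi\|_2^2,\|\psi\|_\infty^2\}$, its variance is, as in [BC],
$$\lesssim\frac1n\min\Big\{\int_0^U(P/G)^2,\ \Big(\int_0^UP/G\Big)^2\Big\}.\tag{4}$$
For the bias we use both $\|f\|_{H^s}\le B$ and $|\hat f|\le1$. The squared bias is
$$\lesssim\min\Big\{\int_U^\infty P^2\omega^{-2s},\ \Big(\int_U^\infty P\Big)^2\Big\}\lesssim\mathcal B(U):=U^{1-b-2s_*}P(U)^2.$$

In row 1, (4) is $O(1/n)$ uniformly in $U$, and we take $U$ large enough. In rows 2 and 3 take $U=n^{1/(2s+2\alpha)}$. In rows 4 and 5 take $U=2W$, so that $\mathcal B(U)=o(1/n)$. In each case $\mathcal B(U)$ and the first bound in (4) are $O(r_n)$.

In row 6, for fixed $t\ge0$ define $U_t$ by $2\gamma U_t^\beta=T-(2\alpha+2s_*-t)\log W$. Then $U_t\asymp W$ and
$$nG(U_t)^2\asymp W^{2s_*-t},\qquad \mathcal B(U_t)\asymp n^{-\rho}W^{1-\beta-2a-2s_*+\rho(2\alpha+2s_*-t)}.\tag{5}$$
Here (4) is $\lesssim n^{-1}U^{1-\beta-(\beta-1)_+}P(U)^2/G(U)^2$. For $U=U_t$ with $t=(\beta-1)_+$, this is $\asymp\mathcal B(U)\asymp r_n$.

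In row 7 take $U=W-W^{1-b}/2$. Then $\mathcal B(U)\asymp r_n$ and $U^\beta\le W^\beta-cW^{\beta-b}$. Hence (4) is at most $r_nW^Ce^{-c'W^{\beta-b}}=o(r_n)$.

### 3.2 Lower bounds

By Cauchy–Schwarz and Plancherel, for every $L>0$,
$$\|u\|_1^2\le\int\frac{u^2}{h_L}=\frac12\big(L\|\hat u\|_2^2+L^{-1}\|\hat u'\|_2^2\big).\tag{6}$$

**Lemma 1.** Let $U,L\ge1$. Let $\Delta$ be real, with $\hat\Delta(0)=0$ and $\hat\Delta$ supported in $[-2U,2U]$. Put $u=g*\Delta$. Suppose that
$$\|\Delta\|_1+U^s\|\Delta\|_2\lesssim1,\qquad L\|\hat u\|_2^2+L^{-1}\|\hat u'\|_2^2\lesssim1/n.$$
Then $R_n\gtrsim\Phi(\Delta)^2$.

*Proof.* Take a Schwartz function $J$ with $\hat J=1$ on $[-2,2]$. Then $\Delta=\Delta*\{UJ(U\cdot)\}$, so
$$|\Delta|\le E:=C|\Delta|*h_{1/U}.$$
We have $\|E\|_1\lesssim1$. Also $\|E\|_{H^s}+\|\Delta\|_{H^s}\lesssim U^s\|\Delta\|_2\lesssim1$, because $\langle\omega\rangle^se^{-|\omega|/U}\lesssim U^s$. For a small constant $c>0$, the functions
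$$f_\pm=(1-c\|E\|_1)h_{L_0L}+c(E\pm\Delta)$$
therefore belong to $\mathcal F$ and are at least $h_{L_0L}/2$.

The density $g$ has positive mass on a fixed bounded interval, so $g*f_\pm\gtrsim h_L$ uniformly in $L\ge1$. By (6), the $\chi^2$-divergence is $\lesssim c^2\int u^2/h_L\lesssim c^2/n$. Le Cam's bound applies. ∎

Below we define $\hat\Delta$ for $\omega>0$ and extend it by Hermitian symmetry.

**Rows 3, 6 and 7.** Fix a nonzero smooth $\eta\ge0$ supported in $[0,1]$. For $U\ge\omega_0$ put $\ell=U^{1-b}$ and
$$\hat\Delta(\omega)=U^{-s_*}\ell^{-1/2}\,\eta\Big(\frac{\omega-U}{\ell}\Big)e^{i\vartheta(\omega)}.$$
On $[U,U+\ell]$ we have $P\asymp P(U)$, so $\Phi(\Delta)^2\asymp\mathcal B(U)$. Also
$$\|\hat\Delta\|_2\asymp U^{-s_*},\qquad\|\hat\Delta'\|_2\lesssim U^{(b-1)_+-s_*}.$$
Thus $U^s\|\Delta\|_2\lesssim1$. Applying (6) at scale $U^{(b-1)_+}$ gives $\|\Delta\|_1^2\lesssim U^{(b-1)_+-2s_*}\le1$.

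On the same interval, (B) gives $|\hat g'|\lesssim U^\tau G(U)$. In these rows $(b-1)_+\le\tau$. With $L=U^\tau$ we obtain
$$L\|\hat u\|_2^2+L^{-1}\|\hat u'\|_2^2\lesssim U^{\tau-2s_*}G(U)^2.$$
By Lemma 1, $R_n\gtrsim\mathcal B(U)$ whenever $nG(U)^2U^{\tau-2s_*}\lesssim1$. We choose $U$ as follows.

- In row 3, $\tau=0$ and $s_*=s$. Take $U=n^{1/(2s+2\alpha)}$.
- In row 6, take $U=U_\tau$ and use (5).
- In row 7, take $U=W+W^{1-b}$. Then $nG(U)^2\le e^{-cW^{\beta-b}}$ and $\mathcal B(U)\asymp r_n$.

**Rows 1, 2, 4 and 5.** For $U\ge\omega_0+3$, put
$$\eta_U(\omega)=\min\{1,\operatorname{dist}(\omega,\mathbb R\setminus[\omega_0,U])\},\qquad I=\int_{\omega_0}^U\omega^{2(\alpha-a)}d\omega,$$
$$\hat\Delta(\omega)=(nIU^\sigma)^{-1/2}\,\frac{\omega^{\alpha-a}\eta_U(\omega)e^{i\vartheta(\omega)}}{G(\omega)}.$$
By (B), $\|\hat u\|_2^2\lesssim U^{-\sigma}/n$ and $\|\hat u'\|_2^2\lesssim U^\sigma/n$. The second condition of Lemma 1 holds with $L=U^\sigma$. By (6), for some constant $C$,
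$$\|\Delta\|_1+U^s\|\Delta\|_2\lesssim n^{-1/2}U^C/G(U).\tag{7}$$

A fixed $U$ gives $R_n\gtrsim1/n$ in every row. In rows 2, 4 and 5 we have $P/G\asymp\omega^{\alpha-a}$, so $\Phi(\Delta)^2\asymp I/(nU^\sigma)$. In row 2 take $U=n^c$ with $c$ small. In rows 4 and 5 take $U=W/2$. In each case (7) is bounded and $I/n\asymp r_n$. This proves Theorem 1. ∎

### 3.3 The dependence on $\sigma$ is real

Let $1<\beta<2$ and $\hat\varphi=e^{-|\omega|^\beta}$. Let $g$ be the stable density with
$$\hat g(\omega)=\exp\{-|\omega|^\beta(1-i\varsigma\operatorname{sgn}\omega)\},\qquad|\varsigma|\le|\tan(\pi\beta/2)|.$$
This is row 5. If $\varsigma=0$, then $R_n\asymp W/n$.

If $\varsigma\ne0$, then $\sigma=\beta-1$, and Theorem 1 gives $R_n\gtrsim W^{2-\beta}/n$. For $U=2W$, the phase in the integral defining $\psi$ has second derivative of modulus $\gtrsim W^{\beta-2}$ on each half of the range. Van der Corput's lemma gives $\|\psi\|_\infty^2\lesssim W^{2-\beta}$. Hence $R_n\asymp W^{2-\beta}/n$.

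So the factor $W^{-\sigma}$ is attained, and the parameters in (A) alone do not determine the rate.

## 4. The exponent $\kappa_\nu$

From now on write $\kappa=\kappa_\nu$.

**Lemma 2.** The function $\kappa$ is admissible, nonnegative, and harmonic in $\mathbb D_+$. It satisfies (2) and (3). For fixed $x$, the function $\kappa(x+iy)$ is even in $y$ and nondecreasing in $|y|$. Finally, $\kappa(\rho+iy)>\kappa(\rho)$ for $y\ne0$.

*Proof.* Write $\zeta=x+iy$. The function $(2\nu-1)x$ is admissible, so $\kappa\ge0$. The upper semicontinuous regularization of $\kappa$ is subharmonic and satisfies both constraints, so it equals $\kappa$. Both constraints are harmonic on $\mathbb D_+$. Poisson modification on a small disc in $\mathbb D_+$ therefore preserves admissibility, and $\kappa$ is harmonic there.

*Upper bound in (2).* The function $\frac4\pi\operatorname{Re}\arctan\zeta$ is nonnegative and harmonic on $\mathbb D_+$, with boundary value $1$ on the open arc. Apply the maximum principle, using $\kappa\le\nu x$ near the diameter.

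*Lower bound in (2).* Consider the harmonic function
$$w(\zeta)=\operatorname{Re}\Big(\zeta-\tan\frac{\pi\zeta}4\Big)=x-\frac{\sin(\pi x/2)}{\cos(\pi x/2)+\cosh(\pi y/2)}.$$
On $S$ we have $w\le x$. On $\mathbb D_+$,
$$\sin\frac{\pi x}2\ge x,\qquad\cos\frac{\pi x}2\le1.6(1-x),\qquad\cosh\frac{\pi y}2\le1+1.6y^2\le1+3.2(1-x).$$
Hence $w\le5(1-x)$ on $\mathbb D_+$. It follows that $(2\nu-1)x+\min\{1-\nu,(2\nu-1)/5\}\,w$ is admissible.

*The limit (3).* Fix $r\in(0,1)$. Approximate $\frac4\pi\arctan(r\zeta)$ uniformly on the closed unit disc by $F(\zeta)=Q(\zeta)e^{t\zeta^2}$, where $Q$ is an odd real polynomial and $t>0$ is small. For a close enough approximation, $\operatorname{Re}F\le1$ on the disc.

Moreover, $\operatorname{Re}F=0$ on the imaginary axis and $F'$ is bounded on $S$. So $\operatorname{Re}F\le C_Fx$ on $S$. Thus $(2\nu-1)\operatorname{Re}F$ is admissible for $\nu$ close to $1/2$. Let the approximation error tend to $0$ and $r$ tend to $1$, and combine with (2).

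*Monotonicity.* Evenness follows from the symmetry of the constraints. For monotonicity we use polarization. Fix $y_0>0$ and let $\zeta^\sharp$ be the reflection of $\zeta$ in the line $y=y_0$. Define
$$K(\zeta)=\max\{\kappa(\zeta),\kappa(\zeta^\sharp)\}\ \text{ if }y>y_0,\qquad K(\zeta)=\kappa(\zeta)\ \text{ otherwise}.$$
This function is upper semicontinuous, and subharmonic off the line. On the line it has the submean property, because $K\ge\kappa$ with equality there. It is admissible because $|\zeta^\sharp|\le|\zeta|$ for $y>y_0$. Hence $\kappa(\zeta^\sharp)\le\kappa(\zeta)$ for $y>y_0$. As $y_0$ is arbitrary, this is the claimed monotonicity.

*Strictness.* On the upper half of $\mathbb D_+$, the function $\partial_y\kappa$ is harmonic and nonnegative. If it vanished at a point, it would vanish throughout $\mathbb D_+$. Then $\kappa=cx+c'$ there, and $0\le\kappa\le\min\{\nu x,2\nu-1\}$ would force $c'=0$ and $c\le2\nu-1$. This contradicts (2). So $\partial_y\kappa>0$ on the upper half of $\mathbb D_+$. ∎

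Put $\kappa_0=\kappa(\rho)$. By (2),
$$\kappa_0<\min\{\rho,2\nu-1\}.\tag{8}$$

## 5. The upper bound in Theorem 2

Let $\delta=1/T$. Constants are absorbed into factors $T^C$. Put
$$\kappa_\delta(\zeta)=\kappa\Big(\frac{\zeta}{1+4\delta}\Big),\qquad\lambda(y)=n^{-\kappa_\delta(\rho+iy)/2}.$$
By Lemma 2 and the smoothness of $\kappa$ near $\rho$, for each $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for large $n$,
$$\sup_y\lambda(y)^2\lesssim n^{-\kappa_0},\qquad\sup_{|y|\ge\varepsilon}\lambda(y)^2\le n^{-\kappa_0-c(\varepsilon)}.\tag{9}$$

### 5.1 Gaussians with complex variance

For $\zeta\notin(-\infty,0]$ let $p_\zeta(x)=(2\pi\zeta)^{-1/2}e^{-x^2/(2\zeta)}$. Then $g=p_1$, and $\hat p_\zeta=e^{-\zeta\omega^2/2}$ when $\operatorname{Re}\zeta>0$.

For a signed measure $\Delta$ of total variation at most $1$, for $j\in\{1,2\}$ and for $\operatorname{Re}\zeta>0$, define
$$M_j(\zeta)=\int p_\zeta^{(j)}\,d\Delta=\frac1{2\pi}\int(i\omega)^je^{-\zeta\omega^2/2}\hat\Delta(\omega)\,d\omega .$$
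This function is analytic, and bounded on each half-plane $\operatorname{Re}\zeta\ge c>0$. The substitution $t=\omega^2/2$ gives
$$M_j(c+iy)=\frac{i^j}{2\pi}\int_0^\infty e^{-iyt}\,\omega^{j-1}e^{-ct}\{\hat\Delta(\omega)+(-1)^j\hat\Delta(-\omega)\}\,dt,\qquad\omega=\sqrt{2t}.\tag{10}$$
By Plancherel,
$$\int|M_j(c+iy)|^2dy\lesssim c^{-j},\qquad\sup_x\int|p^{(j)}_{c+iy}(x)|^2dy\lesssim c^{-j}.\tag{11}$$
The second bound is the first applied to a point mass.

We also need the following identity:
$$|p_{\zeta-1}(x)|^2g(x)=\frac{(2\pi)^{-3/2}}{|\zeta-1|}\exp\Big(-\frac{|\zeta|^2-1}{2|\zeta-1|^2}x^2\Big).$$
It is the source of the unit circle in the definition of $\kappa$. Suppose $|\zeta|\ge1+\delta$ and $\operatorname{Re}\zeta>0$. Then the coefficient of $-x^2$ is at least $\delta/6$, and $|\zeta-1|\ge\max\{\delta,|\operatorname{Im}\zeta|\}$. Since $p_z'=-(x/z)p_z$ and $p_z''=(x^2/z^2-1/z)p_z$, we get
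$$\|p^{(j)}_{\zeta-1}\|_{L^2(g)}\le T^C\langle\operatorname{Im}\zeta\rangle^{-1}.\tag{12}$$

### 5.2 Analytic weights

We use the one-variable Ohsawa–Takegoshi theorem [OT]. It gives an absolute constant $C$ with the following property. For every bounded subharmonic $Q$ on the unit disc, there is an analytic $F$ with
$$F(0)=1,\qquad\int|F|^2e^{-Q}\le Ce^{-Q(0)},$$
where the integral is with respect to area. Using it to pass from a subharmonic function to an analytic one is Demailly's approximation device [D].

**Lemma 3.** For $y\in\mathbb R$ let $\zeta_0=\rho+iy$. There is a function $A_y$, analytic on $(1+4\delta)S$ and jointly continuous in $(y,\zeta)$, with $A_y(\zeta_0)=1$. For $\delta\le\operatorname{Re}\zeta\le1+3\delta$ it satisfies
$$|A_y(\zeta)|\lesssim T\lambda(y)\,e^{-(\operatorname{Im}\zeta-y)^2}\times\begin{cases}1&\text{if }\operatorname{Re}\zeta=\delta,\\ N^{1/2}&\text{if }|\zeta|\le1+3\delta,\\ k^{1/2}&\text{always}.\end{cases}$$

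*Proof.* Let $w$ map $(1+4\delta)S$ conformally onto the disc, with $w(\zeta_0)=0$. By translation invariance, $|w'(\zeta_0)|\asymp1$ uniformly in $y$. Apply the theorem to $Q=T\kappa_\delta\circ w^{-1}$. The function $A=(F\circ w)w'/w'(\zeta_0)$ satisfies
$$A(\zeta_0)=1,\qquad\int|A|^2n^{-\kappa_\delta}\lesssim\lambda(y)^2.$$
Replace $A$ by the analytic function of least weighted norm with $A(\zeta_0)=1$. This is the normalized weighted Bergman kernel, so it is jointly continuous.

Apply the submean inequality to $|A|^2$ on the open disc of radius $\delta$ about $\zeta$. In the three cases, $\kappa_\delta$ is at most $2\delta$, $2\nu-1$ and $\nu$ on that disc. Finally, take $A_y(\zeta)=A(\zeta)e^{(\zeta-\zeta_0)^2}$. ∎

### 5.3 The estimator

In the manner of Carleman's formula for analytic continuation, define the bounded functions
$$\psi_{j,y}(x)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1+3\delta}p^{(j)}_{\zeta-1}(x)\,\frac{A_y(\zeta)}{\zeta-\zeta_0}\,d\zeta.$$
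All vertical lines are oriented upwards.

**Lemma 4.** Let $\|\Delta\|_1\le1$, let $q$ be any probability density, and let $j\in\{1,2\}$. There is a function $H\ge0$ with $\int H\le T^C$ such that, for all $y$,
$$\Big|\int\psi_{j,y}\,(g*\Delta)-M_j(\rho+iy)\Big|^2+\int|\psi_{j,y}|^2\Big(\frac gN+\frac qk\Big)\le\Big(\lambda(y)^2+\frac1N\Big)H(y).$$
The constant $C$ does not depend on $\Delta$ or $q$.

*Proof.* We bound the three terms in turn.

*Bias.* We have $\int p^{(j)}_{\zeta-1}\,(g*\Delta)=M_j(\zeta)$ for $\operatorname{Re}\zeta>1$. By the residue theorem,
$$\int\psi_{j,y}\,(g*\Delta)-M_j(\zeta_0)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\delta}M_j(\zeta)\frac{A_y(\zeta)}{\zeta-\zeta_0}\,d\zeta .$$
By Lemma 3, the modulus of the right side is
$$\lesssim T\lambda(y)\int e^{-(y'-y)^2}|M_j(\delta+iy')|\,dy'.$$
By (11) and Young's inequality, the last integral has $L^2(dy)$ norm at most $T^C$.

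*The term $q/k$.* Similarly,
$$|\psi_{j,y}(x)|\lesssim T\lambda(y)k^{1/2}\int e^{-(y'-y)^2}|p^{(j)}_{3\delta+iy'}(x)|\,dy'.$$
This integral has $L^2(dy)$ norm at most $T^C$, uniformly in $x$. Square and integrate against $q/k$.

*The term $g/N$.* Choose $r\in\{1+\delta,1+3\delta\}$ with $\big||\zeta_0|-r\big|\ge\delta$. Let $\Gamma$ be the line $\operatorname{Re}\zeta=\delta$, with its part inside $|\zeta|<r$ replaced by the right-hand arc of $|\zeta|=r$.

The region between $\Gamma$ and the line $\operatorname{Re}\zeta=1+3\delta$ does not meet $(-\infty,1]$. For fixed $x$, the function $p^{(j)}_{\zeta-1}(x)$ is analytic and bounded there. We may therefore move the contour defining $\psi_{j,y}(x)$ to $\Gamma$. If the pole is crossed, then $|\zeta_0|\ge1+\delta$ and the residue is $p^{(j)}_{\zeta_0-1}(x)$.

On $\Gamma$ we have $|\zeta-\zeta_0|\ge\delta$, and one of the first two cases of Lemma 3 applies. By (12) and Minkowski's inequality,
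$$\|\psi_{j,y}\|_{L^2(g)}\le T^C\big(\lambda(y)N^{1/2}+1\big)\langle y\rangle^{-1}.$$
Square and divide by $N$. ∎

For a bounded function $\psi$ define the statistic
$$Z(\psi)=\frac1\mu\Big\{\frac1n\sum_{i=1}^n\psi(Y_i)-(1-\mu)\int\psi g\Big\}.$$
Its mean is $\int\psi\,(g*f)$, and its variance is at most $\int|\psi|^2\{g/N+(g*f)/k\}$. Apply Lemma 4 with $\Delta=f$ and $q=g*f$. By (8) and (9),
$$\mathbb E\int|Z(\psi_{j,y})-M_j(\rho+iy)|^2dy\le T^Cn^{-\kappa_0},\qquad j=1,2.\tag{13}$$

Split the Fourier integral for $\Phi(f)$ into three ranges.

- The part over $|\omega|\le1$ has the unbiased estimator $Z(\psi)$, where $\psi$ is the function of Section 3.1 with $U=1$. Its variance is $O(1/N)$.
- The part over $|\omega|>\sqrt T$ is $O(n^{-\rho/2})$. We estimate it by $0$.
- For the middle part, take $c=\rho$ in (10). The cases $j=1,2$ recover the odd and even parts of $e^{-\rho\omega^2/2}\hat f(\omega)$, and $e^{\rho\omega^2/2}\hat\varphi$ is bounded. By Plancherel, this part equals $\sum_j\int a_j(y)M_j(\rho+iy)\,dy$ for known functions with $\|a_j\|_2\le T^C$. We replace $M_j(\rho+iy)$ by $Z(\psi_{j,y})$.

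Take the real part of the sum of these estimators. By (8) and (13), its risk is at most $T^Cn^{-\kappa_0}$ for every density $f$. ∎

## 6. The lower bound in Theorem 2

Fix an integer $l_0\ge\max\{s,1\}$. Let $\mathcal H$ be the Hilbert space of real functions with norm
$$\|\Delta\|_{\mathcal H}^2=\sum_{l=0}^{l_0}\int|\Delta^{(l)}(x)|^2\langle x\rangle^4dx .$$
By the Sobolev embedding,
$$\sup_x\langle x\rangle^2|\Delta(x)|+\|\Delta\|_1+\|\Delta\|_{H^s}\lesssim\|\Delta\|_{\mathcal H}.$$
Define
$$v=\frac gN+\frac{h_1}k=\frac{g+\mu h_1}N,\qquad\|\Delta\|_n^2=\|\Delta\|_{\mathcal H}^2+\int\frac{(g*\Delta)^2}v.$$
This norm is finite on $\mathcal H$, since $|g*\Delta|\lesssim\langle x\rangle^{-2}\|\Delta\|_{\mathcal H}$.

Let $\Delta\in\mathcal H$ be nonzero with $\int\Delta=0$. For a small constant $c$, the functions $f_\pm=h_{L_0}\pm c\Delta/\|\Delta\|_n$ belong to $\mathcal F$ and are at least $h_{L_0}/2$. Their observation densities are $\gtrsim g+\mu h_1=Nv$. The $\chi^2$-divergence is therefore $\lesssim c^2\mu^2/N=c^2/n$. Hence
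$$R_{n,\nu}\gtrsim\Phi(\Delta)^2/\|\Delta\|_n^2\qquad\text{whenever }\textstyle\int\Delta=0.\tag{14}$$

We first find a perturbation that is good for the functional $\int p_\rho''\Delta$. We then show that a small translate of it is good for $\Phi$.

### Step 1. A Gaussian functional

Let $\Lambda=\sup\{|\int p_\rho''\Delta|:\|\Delta\|_n\le1\}$. We claim that
$$\Lambda\ge T^{-C}n^{-\kappa_0/2}.\tag{15}$$
The proof combines duality with complex analysis, in the spirit of [PW].

The map $\Delta\mapsto(\Delta,g*\Delta)$ is an isometry from $(\mathcal H,\|\cdot\|_n)$ into $\mathcal H\oplus L^2(1/v)$. By Hahn–Banach there are $\ell\in\mathcal H^*$ and a function $\psi$ such that
$$\int p_\rho''\Delta=\ell(\Delta)+\int\psi\,(g*\Delta),\qquad\|\ell\|\le\Lambda,\qquad\int\psi^2v\le\Lambda^2.$$
Extend the identity to complex $\Delta$ by linearity, and take $\Delta=p_{-\zeta}$ with $\operatorname{Re}\zeta<0$. This gives
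$$-(2\pi)^{-1/2}(\rho-\zeta)^{-3/2}=\ell(p_{-\zeta})+\Psi(\zeta),\qquad\Psi(\zeta):=\int\psi\,p_{1-\zeta}.\tag{16}$$
The function $\Psi$ is analytic on $\operatorname{Re}\zeta<1$. Writing $\Pi(\zeta)=T^C(1+|\zeta|)^C$, we have
$$\begin{aligned}|\ell(p_{-\zeta})|&\le\Lambda\,\Pi(\zeta)&&\text{if }\operatorname{Re}\zeta\le-\delta,\\ |\Psi(\zeta)|&\le\Lambda k^{1/2}\,\Pi(\zeta)&&\text{if }\operatorname{Re}\zeta\le1-\delta,\\ |\Psi(\zeta)|&\le\Lambda N^{1/2}\,\Pi(\zeta)&&\text{if }|\zeta|\le1-\delta.\end{aligned}\tag{17}$$
To see this, note that $\operatorname{Re}z\ge\delta$ implies $\operatorname{Re}(1/z)\ge\delta/|z|^2$, and hence $\|p_z\|_{\mathcal H}\le\Pi(z)$. This gives the first line. With Cauchy–Schwarz and $v\ge h_1/k$, it also gives the second. For the third, use $v\ge g/N$ and
$$\frac{|p_{1-\zeta}(x)|^2}{g(x)}=\frac{(2\pi)^{-1/2}}{|1-\zeta|}\exp\Big(-\frac{1-|\zeta|^2}{2|1-\zeta|^2}x^2\Big)\le\delta^{-1}e^{-\delta x^2/4}.$$

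Substitute $\zeta=-\delta+(1-2\delta)z$. This maps the sets $\{\operatorname{Re}z\le0\}$, $\{\operatorname{Re}z\le1\}$ and $\{|z|\le1\}$ into the three regions of (17). Put
$$\rho'=\frac{\rho+\delta}{1-2\delta},\qquad F(z)=-(2\pi)^{1/2}(\rho+\delta)^{3/2}\,\Psi(\zeta).$$
By (16) and (17),
$$|F(z)-(1-z/\rho')^{-3/2}|\le\Lambda\Pi(z)\qquad(\operatorname{Re}z\le0).$$

We turn the branch point into a pole using the elementary identity
$$\int_0^1\{1-(1-t^2)w\}^{-3/2}dt=\frac1{1-w}\qquad(\operatorname{Re}w<1).$$
Define
$$A(z)=1-(1-z/\rho')\int_0^1F\big((1-t^2)z\big)\,dt.$$
This function is analytic near the closure of $S$, and $A(\rho')=1$. Put $\Lambda'=\Lambda+N^{-1/2}$, so that $\Lambda'k^{1/2}\ge\Lambda'N^{1/2}\ge1$. The three sets above are star-shaped about $0$. Therefore, for a large integer $C$, the function
$$A_1(z)=\frac{A(z)}{\Lambda'T^C(1+z)^C}$$
satisfies $|A_1|\le1$ on the imaginary axis, $|A_1|\le k^{1/2}$ on the closure of $S$, and $|A_1|\le N^{1/2}$ on $\mathbb D_+$.

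By the three-lines theorem, $|A_1(z)|^2\le k^{\operatorname{Re}z}$ on $S$. So $T^{-1}\log|A_1|^2$ is admissible. Evaluating it at $\rho'=\rho+O(\delta)$ gives
$$(\Lambda')^{-2}\le T^Cn^{\kappa(\rho')}\lesssim T^Cn^{\kappa_0}.$$
By (8), the term $N^{-1/2}$ in $\Lambda'$ is polynomially smaller than $n^{-\kappa_0/2}$. This proves (15).

### Step 2. A general functional

By (15), choose $\Delta$ with $\|\Delta\|_n\le1$ and $|M_2(\rho)|\ge T^{-C}n^{-\kappa_0/2}$. Passing to the even part preserves both properties, so we assume $\Delta$ is even. Fix a small $\varepsilon\in(0,1)$. We show that there is $x_0$ with
$$|x_0|\le\sqrt{\varepsilon T},\qquad|\Phi(\Delta(\cdot-x_0))|\ge T^{-C}n^{-\kappa_0/2}.\tag{18}$$
Implied constants below do not depend on $\varepsilon$, although the threshold for $n$ does. Call a quantity *negligible* if it is $O(n^{-\kappa_0/2-c})$ for some $c=c(\varepsilon)>0$.

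*Localization in frequency.* Let $D(\omega)=e^{-\rho\omega^2/2}\hat\Delta(\omega)$, a real even function. By Cauchy–Schwarz,
$$\|g*\Delta\|_1\le\Big(\int v\Big)^{1/2}\lesssim N^{-1/2}.\tag{19}$$
Hence $|D(\omega)|\lesssim\min\{e^{-\rho\omega^2/2},\,N^{-1/2}e^{\omega^2/2}\}$.

Fix $c_0>0$ with $c_0^2<2\nu-1-\kappa_0$. By (8), all polynomially weighted $L^1$ and $L^2$ norms of $D$ outside $\{c_0\sqrt T\le|\omega|\le\sqrt T\}$ are negligible. Since $M_2(\rho)=-(2\pi)^{-1}\int\omega^2D$, it follows that
$$\|D\|_2\ge T^{-C}n^{-\kappa_0/2}.\tag{20}$$
In particular, negligible terms are smaller than $\|D\|_2$ times any fixed power of $T$.

*Approximation by a slowly varying function.* Let $V(t)=\sqrt{2t}\,D(\sqrt{2t})$ for $t>0$, and $V(t)=0$ otherwise. Then
$$\|V\|_2^2=\int_0^\infty\omega^3D^2\,d\omega\lesssim T^{3/2}\|D\|_2^2.$$
By (10), $M_2(\rho+iy)$ is a constant multiple of $\hat V(-y)$. We also have $|\int\psi_{2,y}(g*\Delta)|^2\le\int|\psi_{2,y}|^2v$. Lemma 4, applied to a constant multiple of $\Delta$ with $q=h_1$, therefore gives
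$$|M_2(\rho+iy)|^2\lesssim(\lambda(y)^2+1/N)H(y).$$
Let $V_1$ be the projection of $V$ onto frequencies in $[-\varepsilon,\varepsilon]$. It is real, and $\|V_1'\|_2\le\varepsilon\|V\|_2$. By (8) and (9), $\|V-V_1\|_2$ is negligible.

Fix a smooth even function $\eta$ that equals $1$ on $\{c_0\le|x|\le1\}$ and is supported in $\{c_0/2\le|x|\le2\}$. Put
$$D_1(\omega)=\eta(\omega/\sqrt T)\,V_1(\omega^2/2)/|\omega|.$$
Then $\|D-D_1\|_2$ is negligible. On the support of $D_1$ we have $|\omega|\asymp\sqrt T$. Differentiating and changing variables gives
$$\|D_1'\|_2^2\lesssim T^{-1/2}\|V_1'\|_2^2+T^{-5/2}\|V_1\|_2^2\lesssim(\varepsilon^2T+1)\|D\|_2^2.\tag{21}$$

*Localization in space.* Extend $\vartheta$ as an odd function. Put $m=|\hat\varphi|e^{\rho\omega^2/2}\asymp\langle\omega\rangle^{-a}$, and define the real functions
$$X(x)=\Phi(\Delta(\cdot-x))=\frac1{2\pi}\int e^{i\omega x}\,\hat\Delta\,\overline{\hat\varphi}\,d\omega,\qquad X_1(x)=\frac1{2\pi}\int e^{i\omega x}e^{-i\vartheta}D_1\,d\omega.$$
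By Plancherel and the frequency localization,
$$\|X\|_2\asymp T^{-a/2}\|D\|_2,\qquad\|X_1\|_2\asymp\|D\|_2,\qquad\int XX_1=\frac1{2\pi}\int mDD_1\gtrsim T^{-a/2}\|D\|_2^2.$$
Since $\vartheta$ is Lipschitz, (21) gives $\|xX_1\|_2\lesssim(\varepsilon\sqrt T+1)\|D\|_2$. With $L=\sqrt{\varepsilon T}$, Cauchy–Schwarz yields
$$\int_{|x|>L}|XX_1|\lesssim(\sqrt\varepsilon+1/L)\,T^{-a/2}\|D\|_2^2.$$
For small $\varepsilon$ and large $n$, at least half of $\int XX_1$ thus comes from $[-L,L]$. So $\|X\|_{L^2[-L,L]}\gtrsim T^{-a/2}\|D\|_2$. Together with (20), this proves (18).

### Step 3. The cost of the translation

We claim that
$$v(x-x_0)\lesssim Tn^{4\sqrt\varepsilon}\,v(x)\qquad\text{for all }x.\tag{22}$$
First, $h_1(x-x_0)\lesssim Th_1(x)$. Next, if $|x|\le4\sqrt T$, then $g(x-x_0)\le e^{|xx_0|}g(x)\le n^{4\sqrt\varepsilon}g(x)$. Finally, if $|x|>4\sqrt T$, then
$$g(x-x_0)\le e^{-x^2/8}\le n^{-1}e^{-x^2/16}\lesssim h_1(x)/k.$$
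These three bounds give (22). Since also $\|\Delta(\cdot-x_0)\|_{\mathcal H}\lesssim T$, we obtain
$$\|\Delta(\cdot-x_0)\|_n\lesssim Tn^{2\sqrt\varepsilon}.$$

It remains to make the integral vanish. By (19), $|\int\Delta|\lesssim N^{-1/2}$. Also $\|p_{1/2}\|_n\lesssim N^{1/2}$, because $\int p_{3/2}^2/g<\infty$. The function
$$\Delta_1=\Delta(\cdot-x_0)-\Big(\int\Delta\Big)p_{1/2}$$
has integral zero and satisfies $\|\Delta_1\|_n\lesssim Tn^{2\sqrt\varepsilon}$. By (8) and (18), $|\Phi(\Delta_1)|\ge T^{-C}n^{-\kappa_0/2}$. Now (14) gives
$$R_{n,\nu}\ge T^{-C}n^{-\kappa_0-4\sqrt\varepsilon}.$$
Since $\varepsilon$ can be arbitrarily small, Theorem 2 follows. ∎
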